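\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\pt}{\mathbin{\widehat{\otimes}_\pi}}

\begin{document}

\title[Subprojectivity]{Subprojectivity of tensor products and quotients \\ of Banach spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey proved that $C(K_1)\pt\cdots\pt C(K_n)$ is $c_0$-saturated, equivalently subprojective, exactly when every $K_i$ is scattered. We extend this to products with a further factor $X$, by showing that scattered factors can be replaced by $c_0$. We then find the exact range in which the theorem passes to subspaces of a factor and to quotients. For infinite scattered $K$, the space $C(K)\pt X$ is subprojective for every subspace $X$ of $C(L)$ if and only if $L$ has finite Cantor--Bendixson index. For infinite $K_i$, every quotient of $C(K_1)\pt\cdots\pt C(K_n)$ is $c_0$-saturated if and only if $n=1$ and $K_1$ has finite index. In particular, $\ell_2$ embeds into a quotient of $C(\omega^\omega)$, which answers questions of Odell and Rosenthal.
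\end{abstract}

\maketitle

\section{Introduction}

Following Whitley \cite{W}, we call a Banach space \emph{subprojective} if inside each of its infinite dimensional subspaces there is an infinite dimensional subspace complemented in the whole space. It is \emph{$c_0$-saturated} if each infinite dimensional subspace contains an isomorph of $c_0$. Both properties pass to subspaces and to finite direct sums, and the second implies the first \cite{DF}. For a compact, Hausdorff space $K$, either property holds for $C(K)$ exactly when $K$ is scattered; see \cite{PS} and \cite[Section 1]{C}.

For injective tensor products the situation is understood: $C(K,X)$ is $c_0$-saturated \cite{L2}, or subprojective \cite{GP}, if and only if both $C(K)$ and $X$ are. For the projective tensor product $\pt$, the known results concern particular factors. Oikhberg and Spinu \cite{OS} proved subprojectivity of finite products of the spaces $c_0$ and $\ell_p$, and of $C(K)\pt\ell_p$ for countable $K$. Galego and Samuel \cite{GS} treated $C(K)\pt C(L)$ for countable $K,L$. Causey \cite{C} then showed that $C(K_1)\pt\cdots\pt C(K_n)$ is $c_0$-saturated if and only if it is subprojective if and only if every $K_i$ is scattered.

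Our first result admits an additional factor. Say that $X$ is \emph{Rosenthal generated} if there is an operator with dense range into $X$ from a space containing no isomorph of $\ell_1$. Separable spaces and spaces not containing $\ell_1$ are examples.

\begin{theorem}\label{main1}
Let $K_1,\ldots,K_n$ be infinite, compact, Hausdorff spaces and let $X$ be a non-zero Banach space. Put
\[\mathcal X=C(K_1)\pt\cdots\pt C(K_n)\pt X,\qquad \mathcal X_0=\underbrace{c_0\pt\cdots\pt c_0}_{n}\pt X.\]
\begin{enumerate}[(i)]
\item If every $K_i$ is scattered, then each infinite dimensional subspace of $\mathcal X$ has an infinite dimensional subspace which embeds into $\mathcal X_0$. The space $\mathcal X$ is $c_0$-saturated if and only if every $K_i$ is scattered and $\mathcal X_0$ is $c_0$-saturated.
\item Suppose that $X$ is Rosenthal generated or that every $K_i$ is metrizable. Then $\mathcal X$ is subprojective if and only if every $K_i$ is scattered and $\mathcal X_0$ is subprojective.
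\end{enumerate}
\end{theorem}

The case $m=0$ of the following consequence is Causey's theorem.

\begin{corollary}\label{cor}
Let $K_1,\ldots,K_n$ be non-empty, compact, Hausdorff spaces and let $m\geqslant0$.
\begin{enumerate}[(i)]
\item Let $X_1,\ldots,X_m$ be non-zero subspaces of $c_0$ whose duals have the approximation property. Then $C(K_1)\pt\cdots\pt C(K_n)\pt X_1\pt\cdots\pt X_m$ is $c_0$-saturated if and only if it is subprojective if and only if every $K_i$ is scattered.
\item For $1\leqslant p_1,\ldots,p_m<\infty$, the space $C(K_1)\pt\cdots\pt C(K_n)\pt \ell_{p_1}\pt\cdots\pt\ell_{p_m}$ is subprojective if and only if every $K_i$ is scattered.
\end{enumerate}
\end{corollary}

One would like to replace $\mathcal X_0$ by $X$ in Theorem \ref{main1}, as in the injective case. This is impossible even when $X$ is a subspace of $C(L)$ with $L$ countable. The exact threshold is given by the Cantor--Bendixson index $CB(L)$.

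\begin{theorem}\label{main2}
Let $K$ and $L$ be compact, Hausdorff spaces, with $K$ infinite and scattered. The following are equivalent.
\begin{enumerate}[(a)]
\item $CB(L)<\omega$.
\item $C(K)\pt X$ is $c_0$-saturated for every subspace $X$ of $C(L)$.
\item $C(K)\pt X$ is subprojective for every subspace $X$ of $C(L)$.
\end{enumerate}
\end{theorem}

We also determine when Causey's theorem passes to quotients. This was a problem already for one factor. Odell \cite{O} asked whether all quotients of $C(K)$ are $c_0$-saturated when $K$ is countable, and Rosenthal asked the same about $\ell_1$-preduals; see \cite{A} and the introduction of \cite{G}. Odell gave a positive answer for the Schreier space. Examples of $c_0$-saturated spaces with reflexive quotients can be found in \cite{L1,G,AR}, but to our knowledge none was known inside a space $C(K)$ with $K$ countable.

\begin{theorem}\label{main3}
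Let $K_1,\ldots,K_n$ be infinite, compact, Hausdorff spaces. All quotients of $C(K_1)\pt\cdots\pt C(K_n)$ are $c_0$-saturated if and only if all of them are subprojective if and only if $n=1$ and $CB(K_1)<\omega$.
\end{theorem}

The negative parts of Theorems \ref{main2} and \ref{main3} come from the next result, in which $Sz$ denotes the Szlenk index.

\begin{theorem}\label{main4}
Let $1\leqslant\xi<\omega_1$ and let $Y$ be a separable Banach space with $Sz(Y)\leqslant\omega^\xi$.
\begin{enumerate}[(i)]
\item $Y$ embeds into a quotient of $C(\omega^{\omega^\xi})$.
\item If $Y$ has an unconditional basis, then $Y$ embeds into $c_0\pt X$ for some subspace $X$ of $C(\omega^{\omega^\xi})$.
\end{enumerate}
Moreover, some quotient of $c_0\pt c_0$ has an infinite dimensional reflexive subspace.
\end{theorem}

Thus $\ell_2$ embeds into a quotient of $C(\omega^\omega)$, and the questions of Odell and Rosenthal have negative answers. More generally, a Banach space embeds into a quotient of some $C(K)$ with $K$ countable if and only if its dual is separable. We do not know whether the hypothesis in Theorem \ref{main1}(ii), or the approximation hypothesis in Corollary \ref{cor}(i), can be removed.

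The proof of Theorem \ref{main1} develops the gliding hump arguments of \cite{OS,GP,C}. In place of the Grasberg norm of \cite{C}, we pass to a closed set of least index. Parts (i) and (ii) of Theorem \ref{main4} rest on an approximation lemma of Zippin \cite{Z}, which we apply at all scales at once. The quotient of $c_0\pt c_0$ combines a norm of Tsirelson type \cite{T} with the Hilbert matrix, which Kwapie\'n and Pe\l czy\'nski \cite{KP} used to show that the main triangle projection is unbounded.

Scalars are real or complex, subspaces are closed, and embeddings are isomorphic. If $Y\cong W/N$ for a subspace $W$ of $E$, then $Y$ embeds into $E/N$. We use this without comment, along with the fact that an operator into $Y$ is onto when the image of some ball contains a dense subset of $B_Y$.

\section{Derived sets and the Szlenk index}

For a compact, Hausdorff space $K$, let $K^\zeta$ be its Cantor--Bendixson derived set of order $\zeta$. Let $CB(K)$ be the least $\zeta$ with $K^\zeta=\varnothing$, and put $CB(K)=\infty$ if $K$ is not scattered. A non-empty scattered compact space is zero-dimensional, and its index is a successor ordinal. Continuous surjections do not increase the index, and $CB(K\times L)$ is at most the natural sum of $CB(K)$ and $CB(L)$. We write $C(\alpha)$ for $C([1,\alpha])$. The first lemma is well known.

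\begin{lemma}\label{height}
Let $L$ be compact and Hausdorff. If $CB(L)<\omega$, then each separable subspace of a quotient of $C(L)$ embeds into $c_0$. Otherwise $C(\omega^\omega)$ embeds into $C(L)$.
\end{lemma}

\begin{proof}
A separable subspace of a quotient of $C(L)$ is a quotient of a subspace of $C(L_1)$, where $L_1$ is a metrizable continuous image of $L$. If $CB(L)<\omega$, then $CB(L_1)<\omega$, so $C(L_1)$ embeds into $c_0$. Every quotient of $c_0$ embeds into $c_0$ \cite{JZ}, and the first assertion follows.

If $L$ is not scattered, then $C(L)$ contains $C[0,1]$ \cite{PS}. If $L$ is scattered, we show by induction on $\beta\leqslant\omega$ that $L^\beta\neq\varnothing$ implies that $L$ maps continuously onto $[1,\omega^\beta]$. For $\beta>0$, fix $t\in L^\beta$. Choose disjoint clopen sets $U_k\not\ni t$, $k\in\nn$, with $U_k$ meeting $L^{\beta_k}$, where $\beta_k=\beta-1$ if $\beta<\omega$ and $\beta_k=k$ if $\beta=\omega$. View $[1,\omega^\beta]$ as the one-point compactification of the disjoint union of the spaces $[1,\omega^{\beta_k}]$. Map $U_k$ onto the $k$-th of these, and send all other points to infinity.
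\end{proof}

For a weak$^*$-compact set $B\subset Y^*$, let $s_\ee(B)$ consist of the points of $B$ all of whose relative weak$^*$ neighborhoods have diameter greater than $\ee$. Iterate this operation, taking intersections at limit ordinals. Then $Sz(Y,\ee)$ is the least $\eta$ with $s_\ee^\eta(B_{Y^*})=\varnothing$, and $Sz(Y)=\sup_{\ee>0}Sz(Y,\ee)$. By compactness, $Sz(Y,\ee)$ is never a limit ordinal.

We use the following facts; see \cite{La,OSZ}. A separable space $Y$ has $Sz(Y)<\omega_1$ if and only if $Y^*$ is separable. The index does not increase on passing to subspaces or quotients, and $Sz(Y\oplus Z)=\max\{Sz(Y),Sz(Z)\}$. The spaces $c_0$, $\ell_p$ and $L_p$, $1<p<\infty$, have index $\omega$.

\begin{lemma}\label{sums}
Let $Y$ have a normalized, $1$-unconditional, shrinking basis $(y_j)$, and let $G_j$, $j\in\nn$, be finite dimensional spaces. Then $\widetilde Y=(\sum_jG_j)_Y$ satisfies $Sz(\widetilde Y)\leqslant Sz(Y)$.
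\end{lemma}

\begin{proof}
Define $\rho:B_{\widetilde Y^*}\to B_{Y^*}$ by $\rho(b)=\sum_j\|b_j\|y_j^*$. This map preserves norms and is weak$^*$ continuous. Suppose that $b^k\to b$ weak$^*$. The numbers $\|b^k_j-b_j\|-\bigl|\|b^k_j\|-\|b_j\|\bigr|$ lie in $[0,2\|b_j\|]$ and tend to zero for each $j$. Since the basis is shrinking, $\|b^k-b\|-\|\rho(b^k)-\rho(b)\|\to0$.

Every $b\in s_\ee(B)$ is the weak$^*$ limit of a sequence in $B$ at distance greater than $\ee/2$ from $b$. Hence $\rho(s_\ee(B))\subset s_{\ee/3}(\rho(B))$, and by induction $\rho(s_\ee^\zeta(B_{\widetilde Y^*}))\subset s^\zeta_{\ee/3}(B_{Y^*})$ for all $\zeta$.
\end{proof}

Let $Y^*$ be separable, let $\Delta$ be the Cantor set, and fix a continuous surjection $\kappa:\Delta\to(B_{Y^*},w^*)$. We identify $y\in Y$ with the function $t\mapsto\langle\kappa(t),y\rangle$, so that $Y\subset C(\Delta)$ isometrically. The next lemma is a form of Zippin's lemma \cite{Z}. We give a proof because we need the approximation to be linear on finite dimensional subspaces.

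\begin{lemma}\label{zippin}
For each $\ee>0$ there are a countable, compact, Hausdorff space $F$ with $CB(F)\leqslant Sz(Y,\ee)$ and a continuous surjection $\phi:\Delta\to F$ with the following property. For every finite dimensional $G\subset Y$ there is a linear map $\Lambda:G\to C(F)$ such that
\[\|y-(\Lambda y)\circ\phi\|\leqslant2\ee\|y\|\qquad(y\in G).\]
\end{lemma}

\begin{proof}
Put $\Delta_\zeta=\kappa^{-1}(s_\ee^\zeta(B_{Y^*}))$. The countably many layers $\Delta_\zeta\setminus\Delta_{\zeta+1}$, $\zeta<Sz(Y,\ee)$, partition $\Delta$. Each point of the $\zeta$-th layer has a clopen neighborhood $U$ which misses $\Delta_{\zeta+1}$ and satisfies $\operatorname{diam}\kappa(U\cap\Delta_\zeta)\leqslant\ee$. So this layer is a disjoint union of countably many compact sets, open in $\Delta_\zeta$, whose images under $\kappa$ have norm diameter at most $\ee$.

Enumerate the sets so obtained from all the layers. Split the $i$-th one into finitely many relatively clopen sets of diameter less than $1/i$ in the metric of $\Delta$. Let $F$ be the resulting partition of $\Delta$, with the quotient topology, and let $\phi$ be the quotient map.

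Let $H\subset\Delta$ be closed. Suppose that $t_k\to t$, where $t_k\in P_k\in F$ and $P_k$ meets $H$. Either some member of $F$ occurs infinitely often among the $P_k$, and then it contains $t$, or the diameters of the $P_k$ tend to zero, and then $t\in H$. Thus $\phi^{-1}(\phi(H))$ is closed. So $\phi$ is a closed map with compact fibers, and $F$ is compact and Hausdorff. Each $\Delta_\zeta$ is a union of members of $F$, and each member lying in the $\zeta$-th layer is isolated in $\phi(\Delta_\zeta)$. By induction $F^\zeta\subset\phi(\Delta_\zeta)$, whence $CB(F)\leqslant Sz(Y,\ee)$.

Fix $G$, and choose $t_P\in P$ for each $P\in F$. The set $O_P=\{t:\|(\kappa(t)-\kappa(t_P))|_G\|<2\ee\}$ is open and contains $P$. Since $\phi$ is closed, $\{P'\in F:P'\subset O_P\}$ is an open neighborhood of $P$. As $F$ is compact and zero-dimensional, there are a clopen partition $U_1,\ldots,U_r$ of $F$ and $P_1,\ldots,P_r\in F$ with $\phi^{-1}(U_i)\subset O_{P_i}$. Put $\Lambda y=\sum_i\langle\kappa(t_{P_i}),y\rangle1_{U_i}$.
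\end{proof}

\begin{proposition}\label{lift}
Let $1\leqslant\xi<\omega_1$ and let $Y$ be separable with $Sz(Y)\leqslant\omega^\xi$. There are a subspace $W$ of $C(\omega^{\omega^\xi})$ and an operator $q:W\to Y$ such that every finite dimensional $G\subset Y$ admits a linear map $\Lambda:G\to W$ with $q\Lambda=I_G$ and $\|\Lambda\|\leqslant5$. In particular, $q$ is onto.
\end{proposition}

\begin{proof}
For $k\geqslant1$, let $\phi_k:\Delta\to F_k$ be given by Lemma \ref{zippin} with $\ee=4^{-k}$. Let $\phi_0$ map $\Delta$ to a one-point space $F_0$. For $k\geqslant1$, let $H_k\subset F_{k-1}\times F_k$ be the range of $\psi_k=(\phi_{k-1},\phi_k)$. We have $CB(F_k)<\omega^\xi$, and the ordinals below $\omega^\xi$ are closed under natural sums. Hence $CB(H_k)<\omega^\xi$.

The one-point compactification of the disjoint union of the $H_k$ is countable, and its derived set of order $\omega^\xi$ has at most one point. By the Mazurkiewicz--Sierpi\'nski theorem it is homeomorphic to $[1,\beta]$ for some $\beta\leqslant\omega^{\omega^\xi}$. Therefore $E=(\sum_kC(H_k))_{c_0}$ is isometric to a subspace of $C(\omega^{\omega^\xi})$. Define
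\[T:E\to C(\Delta),\qquad T\bigl((g_k)_k\bigr)=\sum_{k=1}^\infty2^{-k}g_k\circ\psi_k,\]
and put $W=T^{-1}(Y)$ and $q=T|_W$.

Given $G$, let $\Lambda_k:G\to C(F_k)$ be as in Lemma \ref{zippin}, and let $\Lambda_0=0$. For $y\in G$, define $g_k\in C(H_k)$ by
\[g_k(s,s')=2^k\bigl((\Lambda_ky)(s')-(\Lambda_{k-1}y)(s)\bigr).\]
Since $\psi_k$ maps onto $H_k$, we have $\|g_k\|\leqslant2^k(2\cdot4^{-k}+2\cdot4^{1-k})\|y\|=10\cdot2^{-k}\|y\|$. So $\Lambda y=(g_k)_k$ lies in $E$ and has norm at most $5\|y\|$. The series defining $T\Lambda y$ telescopes to $\lim_k(\Lambda_ky)\circ\phi_k=y$.
\end{proof}

\section{A norm of Tsirelson type}

Choose integers $N_1,N_2,\ldots$ recursively so that
\begin{equation}\label{growth}
\log N_a\geqslant4^aM_a,\qquad\text{where } M_a=1+2\sum_{b<a}N_b.
\end{equation}
In particular, $N_a\geqslant4$. We define \emph{trees} recursively. Each tree $t$ has a start $s(t)\in\nn$, an end $e(t)\geqslant s(t)$, and a functional $t^*$ on $c_{00}$ supported in $[s(t),e(t)]$.
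\begin{enumerate}[(a)]
\item For $j\in\nn$ and $|\sigma|=1$ there is a tree, called a \emph{leaf}, with start and end $j$ and functional $\sigma e_j^*$.
\item Suppose that $a\in\nn$, $1\leqslant k\leqslant N_a$, and $t_1,\ldots,t_k$ are trees with $a<s(t_1)$ and $e(t_l)<s(t_{l+1})$ for $l<k$. Then $(a;t_1,\ldots,t_k)$ is a tree with start $a$, end $e(t_k)$, and functional $\frac2{N_a}\sum_{l=1}^kt_l^*$.
\end{enumerate}
The \emph{subtrees} of $t$ are the trees occurring in its construction, including $t$. Distinct subtrees have distinct starts. For $y\in c_{00}$ and an interval $J\subset\nn$, put
\[\|y\|_J=\sup\{|t^*(y)|:[s(t),e(t)]\subset J\}.\]
Let $\mathfrak T$ be the completion of $c_{00}$ under $\|y\|=\|y\|_\nn$. The unit vectors form a normalized, $1$-unconditional basis of $\mathfrak T$.

\begin{lemma}\label{noc0}
The space $\mathfrak T$ contains no isomorph of $c_0$.
\end{lemma}

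\begin{proof}
Let $y$ be supported in $[m,\infty)$ and put $\tau=\|y\|_{[m,\infty)}$. We show by induction on $t$ that $|t^*(y)|\leqslant4\tau$. This is clear for leaves. If $t=(a;t_1,\ldots,t_k)$, then at most one $l$ satisfies $s(t_l)<m\leqslant e(t_l)$, and $|t_l^*(y)|\leqslant\tau$ for all other $l$. Thus $|t^*(y)|\leqslant\frac2{N_a}(N_a+4)\tau\leqslant4\tau$.

Let $(y_i)$ be a normalized block sequence. We claim that for all $k\geqslant0$ and $m\in\nn$ there are a finite set $F$ and a tree $t$ such that $s(t)\geqslant m$, the vectors $y_i$, $i\in F$, are supported in $[m,\infty)$, and $t^*(\sum_{i\in F}y_i)\geqslant2^k/5$. The case $k=0$ follows from the first paragraph.

Assume the claim for $k$. Choose pairs $(F_l,t_l)$, $1\leqslant l\leqslant N_m$, as in the claim, each lying beyond $m$ and beyond the ends and supports of the earlier pairs. Then $\bigcup_lF_l$ and $(m;t_1,\ldots,t_{N_m})$ work for $k+1$. So no normalized block sequence is equivalent to the $c_0$ basis, which proves the lemma.
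\end{proof}

\begin{lemma}\label{cuts}
Let $y\in c_{00}$ with $\|y\|\leqslant1$. There are sets $\mathcal M_a\subset\nn$, $a\in\nn$, with $|\mathcal M_a|\leqslant M_a$ and the following property. If $r\geqslant0$, $a_0<\cdots<a_r=j$, and $\mathcal M_{a_i}\cap[a_{i+1},j]=\varnothing$ for all $i<r$, then $|y(j)|\leqslant2^{1-r}$.
\end{lemma}

\begin{proof}
We construct partitions $\mathcal P_a$ of $[a,\infty)$ into at most $M_a$ intervals. Each interval $J$ carries a label $d\geqslant0$ such that either $\|y\|_J\leqslant2^{-d}$, or $J$ is a singleton and $\|y\|_J\leqslant2^{1-d}$. Begin with $\mathcal P_1=\{\nn\}$ and the label $0$.

To obtain $\mathcal P_{a+1}$, we alter only the member $J$ of $\mathcal P_a$ containing $a$. Let $d$ be its label. If $J=\{a\}$, delete it. Otherwise $\|y\|_J\leqslant2^{-d}$. By rule (b), $J\setminus\{a\}$ cannot contain $N_a$ disjoint intervals $J'$ with $\|y\|_{J'}>2^{-d-1}$. Remove from $J\setminus\{a\}$ its shortest initial segment with this property, and repeat for as long as possible. Then split the last point off each removed segment. This partitions $J\setminus\{a\}$ into at most $2N_a$ intervals $J''$, each of which is a singleton or satisfies $\|y\|_{J''}\leqslant2^{-d-1}$. Replace $J$ by these intervals and give them the label $d+1$.

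Let $\mathcal M_a$ be the set of left endpoints of the members of $\mathcal P_a$. For $a\leqslant j$, let $d_a$ be the label of the member of $\mathcal P_a$ containing $j$. It is non-decreasing in $a$. Suppose that $a<a'\leqslant j$ and $\mathcal M_a\cap[a',j]=\varnothing$. Then that member has its left endpoint $b$ in $[a,a')$, and it is subdivided on passing from $\mathcal P_b$ to $\mathcal P_{b+1}$. Hence $d_{a'}>d_a$. Under the hypothesis of the lemma we obtain $d_j\geqslant r$, so $|y(j)|\leqslant2^{1-r}$.
\end{proof}

\section{Main results}

We first locate subspaces of $c_0\pt X$ inside the subspaces of $C(K)\pt X$. Suppose that $V_i$, $i\in\nn$, are disjoint, non-empty, clopen subsets of a compact space $S$. Choose $t_i\in V_i$ and define contractions
\begin{equation}\label{JP}
J:c_0\to C(S),\quad Je_i=1_{V_i},\qquad\qquad P_m:C(S)\to c_0,\quad P_mf=\sum_{i\leqslant m}f(t_i)e_i.
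\end{equation}
Then $(P_mJ\otimes I)v\to v$ for each $v\in c_0\pt X$, so $J\otimes I$ is an isometric embedding. Call a sequence $(v_j)$ of non-zero vectors in $c_0\pt X$ \emph{disjoint} if $v_j\in\operatorname{span}\{e_i:i\in F_j\}\otimes X$ for finite sets $F_1<F_2<\cdots$. Such a sequence is $1$-unconditional, since diagonal contractions of $c_0$ induce contractions of $c_0\pt X$.

\begin{proposition}\label{reduce}
Let $K$ be scattered, compact, Hausdorff, and let $Z$ be an infinite dimensional subspace of $C(K)\pt X$. There are an infinite dimensional subspace $Z_0\subset Z$, a closed set $S\subset K$, and an operator $Q:C(K)\pt X\to C(S)\pt X$ such that $Q|_{Z_0}$ is an embedding and one of the following holds.
\begin{enumerate}[(a)]
\item $S$ is a singleton.
\item $Q(Z_0)=(J\otimes I)[v_j]$ for some $J$ as in \eqref{JP} and some disjoint sequence $(v_j)$.
\end{enumerate}
In either case $Z_0$ embeds into $c_0\pt X$.
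\end{proposition}

\begin{proof}
For a closed, non-empty set $S\subset K$, let $R_S:C(K)\to C(S)$ be the restriction map. Among the sets $S$ for which $R_S\otimes I$ is not strictly singular on $Z$, choose one with $CB(S)=\eta+1$ least. Partition $S$ into finitely many relatively clopen sets, each containing one point of $S^\eta$. Finite sums of strictly singular operators are strictly singular, so we may replace $S$ by one of these sets and assume that $S^\eta=\{t_0\}$. Choose an infinite dimensional $Z_1\subset Z$ on which $R_S\otimes I$ is an embedding, and let $Z_2$ be its image. If $\eta=0$, we have (a).

Let $\eta>0$. For a clopen subset $U$ of $S$ with $t_0\notin U$, put $\Pi_Uf=1_Uf+f(t_0)1_{S\setminus U}$. This contraction of $C(S)$ factors through the restriction to $U\cup\{t_0\}$, a set of index at most $\eta$. By minimality, $\Pi_U\otimes I$ is strictly singular on $Z_2$. Given $\ee>0$, choose a unit vector $z\in Z_2$ with $\|(\Pi_U\otimes I)z\|<\ee$. Choose a finite sum $z'=\sum_kf_k\otimes x_k$, with each $f_k$ locally constant, such that $\|z-z'\|<\ee$. Then $u=((I-\Pi_U)\otimes I)z'$ satisfies $\|z-u\|<3\ee$. Moreover, $u$ is a finite sum of tensors $1_V\otimes x$, where the sets $V$ are disjoint, non-empty, clopen, and miss $U\cup\{t_0\}$.

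Repeat this, each time taking $U$ to be the union of the sets $V$ already found. We obtain $J$ as in \eqref{JP}, a disjoint sequence $(v_j)$, and unit vectors $z_j\in Z_2$ such that $u_j=(J\otimes I)v_j$ satisfies $\|z_j-u_j\|<2^{-j-2}$. The coordinate functionals of $(u_j)$ have norm at most $2$. By the principle of small perturbations, an automorphism $\Theta$ of $C(S)\pt X$ takes each $z_j$ to $u_j$. Let $Q=\Theta(R_S\otimes I)$, and let $Z_0$ be the preimage of $[z_j]$ in $Z_1$.
\end{proof}

Part (i) of the next lemma is a special case of a result of Emmanuele \cite{E} when $X$ does not contain $\ell_1$. Part (ii) is a slight extension of the theorem of D\'iaz and Fern\'andez \cite{DF}.

\begin{lemma}\label{ros}
Let $X$ be Rosenthal generated.
\begin{enumerate}[(i)]
\item If $K$ is scattered, then $C(K)\pt X$ is Rosenthal generated.
\item Every isomorph of $c_0$ in $X$ contains an isomorph of $c_0$ which is complemented in $X$.
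\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta:A\to X$ have dense range, where $A$ does not contain $\ell_1$.

(i) Since $I\otimes\Theta$ has dense range, it suffices to show that $C(K)\pt A$ does not contain $\ell_1$. If it did, Proposition \ref{reduce} would give a disjoint sequence in $c_0\pt A$ spanning an isomorph of a subspace of $\ell_1$. Some block sequence $(w_k)$ of it is equivalent to the $\ell_1$ basis. So there is $T\in(c_0\pt A)^*=\mathcal L(A,\ell_1)$ with $\langle T,w_k\rangle=1$ for all $k$. By Rosenthal's $\ell_1$ theorem and the Schur property, $T$ is compact. As $(w_k)$ is bounded and disjoint, $\langle T,w_k\rangle\to0$, a contradiction.

(ii) Let $(x_j)\subset X$ be equivalent to the $c_0$ basis, with bounded biorthogonal functionals $x_j^*\in X^*$. By a theorem of Bourgain (see \cite[Proposition 11]{P}), every bounded sequence in $A^*$ has a weak$^*$ convergent convex block sequence. So there are finite sets $B_1<B_2<\cdots$ and $y_k^*\in\operatorname{co}\{x_j^*:j\in B_k\}$ such that $(\Theta^*y_k^*)$ converges weak$^*$. By density, $(y_k^*)$ converges weak$^*$ to some $y^*$, which vanishes on every $x_j$. With $y_k=\sum_{j\in B_k}x_j$, the map $x\mapsto\sum_k(y_k^*-y^*)(x)y_k$ is a projection onto $[y_k]$.
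\end{proof}

In particular, $C(K)$ contains a complemented isomorph of $c_0$ when $K$ is infinite and scattered.

\begin{proposition}\label{subproj}
Let $K$ be scattered and let $c_0\pt X$ be subprojective. If $K$ is metrizable or $X$ is Rosenthal generated, then $C(K)\pt X$ is subprojective.
\end{proposition}

\begin{proof}
Let $Z$ be an infinite dimensional subspace and apply Proposition \ref{reduce}. It suffices to find a projection $P$ of $C(S)\pt X$ onto an infinite dimensional subspace of $Q(Z_0)$, because $(Q|_{Z_0})^{-1}PQ$ is then a projection onto an infinite dimensional subspace of $Z$. In case (a) we use the subprojectivity of $X$.

In case (b), let $\Pi$ project $c_0\pt X$ onto an infinite dimensional subspace of $[v_j]$. If $K$ is metrizable, Sobczyk's theorem gives a left inverse $R$ of $J$, and we take $P=(J\otimes I)\Pi(R\otimes I)$.

Suppose instead that $X$ is Rosenthal generated. If $[v_j]$ contains $c_0$, then Lemma \ref{ros} provides $P$. Otherwise the unconditional sequence $(v_j)$ is boundedly complete, so $[v_j]$ is a dual space. Using its weak$^*$ topology and a free ultrafilter $\mathcal U$ on $\nn$, define
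\[A:C(S)\pt X\to[v_j],\qquad Au=w^*\text{-}\lim_{m\to\mathcal U}\Pi(P_m\otimes I)u.\]
Then $A(J\otimes I)=\Pi$, and we take $P=(J\otimes I)\Pi A$.
\end{proof}

We next give cases in which the model space $\mathcal X_0$ is $c_0$-saturated. We use the following consequence of averaging over signs \cite[Proposition 3.1]{C}. If $\|\sum_j\delta_jx_{ij}\|\leqslant C$ for each $1\leqslant i\leqslant m$ and all unimodular scalars $\delta_j$, then
\begin{equation}\label{wuc}
\Bigl\|\sum_j\delta_j\,x_{1j}\otimes\cdots\otimes x_{mj}\Bigr\|_\pi\leqslant C^m
\end{equation}
for all such scalars. The second case below needs no approximation property of $X_2$. It uses instead the uniform approximation property of $c_0$.

\begin{proposition}\label{subc0}
Let $X_1,\ldots,X_m$ be subspaces of $c_0$. Suppose that every $X_i^*$ has the approximation property, or that $m=2$ and $X_1=c_0$. Then $X_1\pt\cdots\pt X_m$ is $c_0$-saturated.
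\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being classical. Suppose that $Z$ is an infinite dimensional subspace not containing $c_0$. Then every operator from $Z$ into a $c_0$-saturated space is strictly singular. Let $D_k$ be the convex hull of the tensors $x_1\otimes\cdots\otimes x_m$ such that each $x_i\in B_{X_i}$ vanishes on $[1,k]$. We claim that for some constant $\lambda$,
\begin{equation}\label{claim}
\operatorname{dist}(S_Z,\lambda D_k)=0\qquad\text{for every }k.
\end{equation}

Assume this. Choose recursively $k_1<k_2<\cdots$, $z_j\in S_Z$ and $w_j\in D_{k_j}$ with $\|z_j-\lambda w_j\|<2^{-j}$. Take $k_{j+1}$ so large that the finitely many vectors used to represent $w_j$ have coordinates of modulus less than $2^{-j}$ beyond $k_{j+1}$. If we select one elementary tensor from each $w_j$, the hypothesis of \eqref{wuc} holds with $C=2$. By convexity, $\sum_jw_j$ is weakly unconditionally Cauchy, and hence so is $\sum_jz_j$. By the Bessaga--Pe\l czy\'nski theorem $Z$ contains $c_0$, a contradiction. It remains to prove \eqref{claim}.

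Case $1$: Every $X_i^*$ has the approximation property. These duals are separable, so they have the metric approximation property. By local reflexivity (see \cite{JRZ}), there is a finite rank operator $S_i$ on $X_i$, with $\|S_i\|\leqslant2$, whose adjoint fixes the first $k$ coordinate functionals. The operator $I-\bigotimes_i(I-S_i)$ is a finite sum of operators, each factoring through a finite power of a product of $m-1$ of the spaces. By the inductive hypothesis it is strictly singular on $Z$. Since $\bigotimes_i(I-S_i)$ maps the unit ball into $3^m\overline{D_k}$, we obtain \eqref{claim} with $\lambda=3^m$.

Case $2$: The space is $c_0\pt X$ with $X\subset c_0$. Fix $k$ and $0<\delta<1$. The vectors of $X$ vanishing on $[1,k]$ form a subspace of finite codimension. So there are $h_1,\ldots,h_r\in B_X$ such that every $x\in B_X$ can be written as $h_s+x'+x''$, where $x'$ vanishes on $[1,k]$, $\|x'\|\leqslant3$ and $\|x''\|<\delta$. Choose $N$ so that $B_{\ell_\infty^r}$ is a union of $N-k$ sets of diameter at most $\delta/r$.

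The canonical map $\iota:c_0\pt X\to c_0(X)$ is strictly singular on $Z$, since $c_0(X)$ embeds into $c_0$. Hence there are $z\in S_Z$ and a convex combination $w=\sum_l\theta_lf_l\otimes x_l$, with $f_l\in B_{c_0}\cap c_{00}$ and $x_l\in B_X$, such that $\|z-w\|<\delta$ and $\|\iota w\|<\delta/N$. Write $x_l=h_{s(l)}+x_l'+x_l''$ as above, and put $g_s=\sum_{s(l)=s}\theta_lf_l\in B_{c_0}$.

Partition the union of $[1,k]$ and the supports of the $f_l$ into at most $N$ sets $E_\nu$, among them $\{1\},\ldots,\{k\}$, so that every $g_s$ varies by at most $\delta/r$ on each $E_\nu$. Pick $i_\nu\in E_\nu$ and define the contraction $Sf=\sum_\nu f(i_\nu)1_{E_\nu}$. Then
\[w=(S\otimes I)w+\sum_{s=1}^r(g_s-Sg_s)\otimes h_s+\sum_l\theta_l(f_l-Sf_l)\otimes x_l''+\sum_l\theta_l(f_l-Sf_l)\otimes x_l'.\]
The first term is $\sum_\nu1_{E_\nu}\otimes(\iota w)(i_\nu)$, which has norm at most $\delta$. The second and third have norms at most $\delta$ and $2\delta$, and the fourth lies in $6D_k$. Thus $\operatorname{dist}(z,6D_k)\leqslant5\delta$, which gives \eqref{claim} with $\lambda=6$.
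\end{proof}

The next two propositions supply the examples.

\begin{proposition}\label{embed}
Let $1\leqslant\xi<\omega_1$, and let $Y$ have an unconditional basis and satisfy $Sz(Y)\leqslant\omega^\xi$. Then $Y$ embeds into $c_0\pt X$ for some space $X$ which embeds into $C(\omega^{\omega^\xi})$.
\end{proposition}

\begin{proof}
We may assume that the basis $(y_j)$ is normalized and $1$-unconditional. It is shrinking, because $Y^*$ is separable. Let $n_j=4^{j+1}$, let $\Omega_j=\{\pm1\}^{n_j}$ carry the uniform probability, and put $L_j=L_1(\Omega_j)$. Let $V_j\subset L_j$ be the span of the coordinate functions $r_{j,i}$, $i\leqslant n_j$. Define contractions
\[T_j:L_j\to\ell_1^{n_j},\qquad T_jh=\frac1{n_j}\Bigl(\int hr_{j,i}\Bigr)_{i=1}^{n_j}.\]
For $h\in V_j$, Khintchine's inequality gives $\|T_jh\|\leqslant n_j^{-1/2}\|h\|_2\leqslant2^{-j}\|h\|_1$. Let $E$ be the completion of the algebraic direct sum of the $L_j$ under
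\[\|(h_j)_j\|=\max\Bigl\{\max_j\|h_j\|_1,\ \Bigl\|\sum_j\|T_jh_j\|y_j\Bigr\|_Y\Bigr\}.\]
The closed span $E_0$ of the $V_j$ is isometric to $(\sum_jV_j)_{c_0}$, so it embeds into $c_0$. Also $E$ embeds into $c_0\oplus(\sum_j\ell_1^{n_j})_Y$, so $Sz(E/E_0)\leqslant\omega^\xi$ by Lemma \ref{sums}.

Let $\theta:E\to E/E_0$ be the quotient map, and let $q:W\to E/E_0$ be given by Proposition \ref{lift}. Form the pull-back
\[X=\{(h,w)\in E\oplus_\infty W:\theta h=qw\}.\]
The map $(h,w)\mapsto w$ takes $X$ onto $W$ and has kernel $E_0\oplus\{0\}$. By Sobczyk's theorem, an embedding of this kernel into $c_0$ extends to an operator $X\to c_0$. Together these two maps embed $X$ into $c_0\oplus W$, and hence into $C(\omega^{\omega^\xi})$.

Index the basis of $c_0$ by the pairs $(j,i)$ with $i\leqslant n_j$, and put
\[u_j=\sum_{i=1}^{n_j}e_{j,i}\otimes(r_{j,i},0)\in c_0\otimes X.\]
Fix scalars $a_1,\ldots,a_m$. For $\sum_jb_jy_j^*\in B_{Y^*}$, the bilinear form
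\[(f,(h,w))\mapsto\sum_jb_j\sum_if(j,i)\,(T_jh_j)(i)\]
on $c_0\times X$ has norm at most $1$ and takes the value $b_j$ at $u_j$. Thus $\|\sum_ja_ju_j\|\geqslant\|\sum_ja_jy_j\|$.

For the upper estimate, let $\Lambda$ be the lifting of $G=\theta(L_1\oplus\cdots\oplus L_m)$ given by Proposition \ref{lift}. Then $\sigma h=(h,\Lambda\theta h)$ defines a linear map of norm at most $5$ from $L_1\oplus\cdots\oplus L_m\subset E$ into $X$, and $\sigma r_{j,i}=(r_{j,i},0)$. For $s=(s_j)\in\prod_{j\leqslant m}\Omega_j$, put
\[f_s=\sum_{j\leqslant m}\sum_is_j(i)e_{j,i},\qquad h_s=\bigl(a_j2^{n_j}1_{\{s_j\}}\bigr)_{j\leqslant m}.\]
We have $\|f_s\|=1$ and $\|h_s\|=\|\sum_ja_jy_j\|$. Averaging over $s$ gives $\mathbb E\,s_j(i)h_s=a_jr_{j,i}$. Therefore $\sum_ja_ju_j=\mathbb E\,f_s\otimes\sigma h_s$, and $\|\sum_ja_ju_j\|\leqslant5\|\sum_ja_jy_j\|$.
\end{proof}

\begin{proposition}\label{hilbert}
The space $\mathfrak T$ embeds into a quotient of $c_0\pt c_0$.
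\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of non-empty finite subsets of $\nn$. We write its members as $A=\{a_0<\cdots<a_h\}$. Put
\[E=c_0(\Sigma)\oplus_\infty\Bigl(\sum_{a\in\nn}c\pt c_0(\Sigma)\Bigr)_{c_0}.\]
By \eqref{wuc} and convexity, the block diagonal subspace of $c_0\pt c_0$ associated with a partition of $\nn$ into infinite sets is isometric to $(\sum c_0\pt c_0)_{c_0}$. Since $c\cong c_0$, it follows that $E$ embeds into $c_0\pt c_0$.

We shall associate to each tree $t$ a functional $\nu_t\in E^*$ with $\|\nu_t\|\leqslant5$, and to each $y\in c_{00}\cap B_{\mathfrak T}$ a vector $z_y\in2B_E$, so that
\begin{equation}\label{factor}
\nu_t(z_y)=t^*(y)\qquad\text{for all }t\text{ and }y.
\end{equation}
This is enough. Indeed, let $\mathcal T$ be the set of trees, and identify $\mathfrak T$ with a subspace of $\ell_\infty(\mathcal T)$ by $y\mapsto(t^*(y))_t$. The operator $T:E\to\ell_\infty(\mathcal T)$, $Tz=(\nu_t(z))_t$, then maps the subspace $T^{-1}(\mathfrak T)$ onto $\mathfrak T$.

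\emph{The functionals.} Fix $t$. Code each leaf of $t$ by the set $A=\{a_0<\cdots<a_h\}$ of starts of the subtrees on the path from $t$ to that leaf, and let $\sigma_Ae_{a_h}^*$ be the functional of the leaf. Define
\[\mu_t=\sum_A\sigma_A\Bigl(\prod_{i<h}N_{a_i}^{-1}\Bigr)e_A^*\in\ell_1(\Sigma),\]
the sum being over the codes of the leaves. By induction on $t$, $\|\mu_t\|\leqslant1$.

For $a\in\nn$ we define a bilinear form $\beta_{t,a}$ on $c\times c_0(\Sigma)$. It is zero unless $t$ has a subtree $(a;t_1,\ldots,t_k)$, which is then unique. In that case write $N=N_a$. For $l\leqslant k$, let $r_l=s(t_l)$ and let $\mu^l$ be the restriction of $\mu_t$ to the codes of the leaves lying in $t_l$. For $k<l\leqslant N$, let $r_l=e(t_k)+l$ and $\mu^l=0$. Note that $\|\mu^l\|\leqslant1/N$. Put
\[w_l=\sum_{\substack{l'\leqslant N\\ l'\neq l}}\frac1{|l-l'|}\geqslant\log N,\qquad \beta_{t,a}(f,g)=\sum_{\substack{l,l'\leqslant N\\ l\neq l'}}\frac{f(r_{l'})}{l-l'}\cdot\frac{\mu^l(g)}{w_l}.\]
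By Hilbert's inequality, the matrix $(1/(l-l'))_{l\neq l'}$ has norm less than $4$ on $\ell_2^N$. Hence $\|\beta_{t,a}\|\leqslant4/\log N_a$. With $\lambda_a=2^aM_a$, define
\[\nu_t=\bigl(\mu_t,(\lambda_a\beta_{t,a})_a\bigr).\]
By \eqref{growth}, $\|\nu_t\|\leqslant1+4\sum_a2^{-a}=5$.

Let $f_m\in c$ be equal to $1$ on $[1,m]$ and to $-1$ on $(m,\infty)$. For every $A\in\Sigma$ we have
\begin{equation}\label{key}
\beta_{t,a_i}(f_m,e_A)=\mu_t(e_A)\qquad\text{whenever } i<h\text{ and }a_{i+1}\leqslant m\leqslant a_h.
\end{equation}
Both sides vanish unless $A$ codes a leaf of $t$. If it does, then $t$ has a subtree $(a_i;t_1,\ldots,t_k)$, and the leaf lies in the tree $t_l$ with start $a_{i+1}$. Then $r_l\leqslant m\leqslant e(t_l)$, so $f_m(r_{l'})$ is the sign of $l-l'$ for each $l'\neq l$. The sum over $l'$ therefore equals $w_l$, which proves \eqref{key}.

\emph{The vectors.} Fix $y\in c_{00}\cap B_{\mathfrak T}$, and take the sets $\mathcal M_a$ from Lemma \ref{cuts}. Define $g(A)=2^hy(a_h)$. This is a finitely supported function on $\Sigma$, and $t^*(y)=\mu_t(g)$ for every $t$.

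We divide $\Sigma$ into classes. If $\mathcal M_{a_i}\cap[a_{i+1},a_h]=\varnothing$ for all $i<h$, put $A$ in the class $0$. Lemma \ref{cuts} then gives $|g(A)|\leqslant2$. Otherwise let $i<h$ be the largest index for which this intersection is non-empty, choose $m$ in it, and put $A$ in the class $(a_i,m)$. Lemma \ref{cuts}, applied to $a_{i+1}<\cdots<a_h$, gives
\[|g(A)|\leqslant2^h\cdot2^{1-(h-i-1)}=2^{i+2}\leqslant2^{a_i+1}.\]
Restricting $g$ to the classes, we obtain a finite sum $g=g_0+\sum_a\sum_{m\in\mathcal M_a}g_{a,m}$ with $\|g_0\|\leqslant2$ and $\|g_{a,m}\|\leqslant2^{a+1}$. Define
\[z_y=\Bigl(g_0,\ \Bigl(\lambda_a^{-1}\sum_{m\in\mathcal M_a}f_m\otimes g_{a,m}\Bigr)_a\Bigr).\]
Since $|\mathcal M_a|\leqslant M_a$, we have $\|z_y\|\leqslant2$. By \eqref{key}, $\beta_{t,a}(f_m,g_{a,m})=\mu_t(g_{a,m})$. Hence $\nu_t(z_y)=\mu_t(g)=t^*(y)$, which is \eqref{factor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
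Each $C(K_i)$ embeds into $\mathcal X$. So if $\mathcal X$ is $c_0$-saturated or subprojective, then every $K_i$ is scattered. In that case each $C(K_i)$ contains a complemented isomorph of $c_0$, so $\mathcal X_0$ embeds into $\mathcal X$ and inherits the property in question.

Now let every $K_i$ be scattered. For $0\leqslant k\leqslant n$, let $\mathcal X_k$ be obtained from $\mathcal X$ by replacing $C(K_{k+1}),\ldots,C(K_n)$ by $c_0$. For $k\geqslant1$ we have $\mathcal X_k=C(K_k)\pt X'$ and $\mathcal X_{k-1}=c_0\pt X'$, where $X'$ is the product of the remaining factors. Applying Proposition \ref{reduce} for $k=n,\ldots,1$ proves (i). If $X$ is Rosenthal generated, then so is $X'$, by Lemma \ref{ros}(i) and the isomorphism $c_0\cong C(\omega)$. Applying Proposition \ref{subproj} for $k=1,\ldots,n$ proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The necessity of scatteredness follows as above. A factor $C(K_i)$ with $K_i$ finite only replaces the product by a finite power of itself, so such factors can be discarded. Part (i) now follows from Theorem \ref{main1}(i) and Proposition \ref{subc0}. Part (ii) follows from Theorem \ref{main1}(ii), since finite projective tensor products of the spaces $c_0$ and $\ell_p$, $1\leqslant p<\infty$, are subprojective \cite[Corollary 3.3]{OS}.
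\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Parts (i) and (ii) follow from Propositions \ref{lift} and \ref{embed}. By Proposition \ref{hilbert}, $\mathfrak T$ embeds into a quotient of $c_0\pt c_0$. The dual of $c_0\pt c_0$ is the separable space $\ell_1\widehat\otimes_\ee\ell_1$, so $\mathfrak T$ does not contain $\ell_1$. It has an unconditional basis and does not contain $c_0$, by Lemma \ref{noc0}. By James's theorem it is reflexive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume (a), and let $X$ be a non-zero subspace of $C(L)$. By Theorem \ref{main1}(i), it suffices to show that $c_0\pt X$ is $c_0$-saturated. Each separable subspace of $c_0\pt X$ lies isometrically in $c_0\pt X_1$ for some separable $X_1\subset X$. To see this, let $X_1$ contain the vectors in a sequence of asymptotically optimal representations of each member of a countable dense set. The space $X_1$ embeds into $c_0$ by Lemma \ref{height}, so Proposition \ref{subc0} gives (b). We have already noted that (b) implies (c).

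Suppose that (a) fails. The space $L_{3/2}$ has an unconditional basis and Szlenk index $\omega$, and it is not subprojective \cite{W}. By Lemma \ref{height} and Theorem \ref{main4}(ii), it embeds into $c_0\pt X$ for some subspace $X$ of $C(L)$. Since $C(K)$ contains a complemented isomorph of $c_0$, the space $L_{3/2}$ embeds into $C(K)\pt X$. So (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
If $n=1$ and $CB(K_1)<\omega$, then Lemma \ref{height} shows that every quotient is $c_0$-saturated, and hence subprojective. In the remaining cases it suffices to find a quotient which is not subprojective.

If some $CB(K_i)$ is not finite, then the product contains $C(\omega^\omega)$ by Lemma \ref{height}. By Theorem \ref{main4}(i), one of its quotients contains $L_{3/2}$, and so is not subprojective.

Finally, suppose that $n\geqslant2$ and every $K_i$ is scattered. Then the product has a complemented subspace isomorphic to $c_0\pt c_0$. By Theorem \ref{main4}, it has a quotient $\mathcal Q$ which is also a quotient of $c_0\pt c_0$ and which contains an infinite dimensional reflexive space $Y$. The dual of any complemented subspace of $\mathcal Q$ embeds into $\ell_1\widehat\otimes_\ee\ell_1$, which has the Schur property \cite{Lu}. A reflexive space with the Schur property is finite dimensional. So no infinite dimensional subspace of $Y$ is complemented in $\mathcal Q$.
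\end{proof}

\end{document}
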